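\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\envy}{\operatorname{envy}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\bf Temporal Fair Division with Polylogarithmic Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with additive valuations and a known sequence of $m$ indivisible items, each of which must be allocated when it arrives. For $n\ge3$, it may be impossible to keep the cumulative allocation envy-free up to one item. Manurangsi and Suksompong recently showed that, for goods of value at most $1$, the envy can be kept to $O(n)$ in every round. We improve this bound to $O(\log^3 n)$, for any number of items. We also show that, for arbitrary values, envy-freeness up to $O(\log^3(ns))$ items can be maintained in every round, where $s\le m$ is the largest number of binary orders of magnitude among one agent's values. Both results hold for goods, chores, and mixed manna, and the allocations can be computed in expected polynomial time.
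\end{abstract}

\section{Introduction}
Equipment is often delivered, and duties often fall due, according to a schedule that is known beforehand. A planner who divides such items would like the division to be fair throughout the schedule, as well as at its end. This is the problem of \emph{temporal fair division}, studied by He et al.~\cite{He} and by Elkind, Lam, Latifian, Neoh, and Teh~\cite{Elkind}. Its central notion, \emph{temporal envy-freeness up to one item} (TEF1), asks that after each round, any envy between two agents can be removed by disregarding a single item.

Elkind et al.\ established that TEF1 allocations exist in several restricted settings, including two agents and two item types. With three or more agents, they need not exist, either for goods~\cite{He} or for chores~\cite{Chen,Teh}. A guarantee for all instances must therefore allow more envy.

One way to obtain such a guarantee is to use discrepancy theory to make all bundles nearly equal in the eyes of every agent. This approach gives envy $O(n)$ for $n$ agents when items have value at most $1$~\cite{MS}. However, the best achievable error for such a partition is $\Omega(\sqrt n)$ in the worst case, even if only the last round matters~\cite{MM}. Envy-freeness asks for less, because an agent does not object when another bundle is much worse than her own. This leads to the following questions.
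\begin{quote}\itshape
Can envy be kept far below $\sqrt n$ in every round, however long the sequence is? How many items must be disregarded to make the allocation envy-free in every round?
\end{quote}

\subsection{Related Work}
The result closest to ours is the $O(n)$ envy bound of Manurangsi and Suksompong~\cite[Thm.~4.1]{MS}, which uses a theorem of B\'ar\'any and Doerr~\cite{BD} on partitions of vector sequences. Chen~\cite{Chen} obtained temporal proportionality up to one item for goods and for chores, together with a multiplicative $1/(n-1)$-approximation of TEF1 for goods. For chores, no finite multiplicative approximation is possible~\cite{Chen,Teh}. Other work considers fairness within and across days~\cite{CES}, tractable classes of mixed manna~\cite{CLT}, and envy summed over rounds~\cite{GRT}. When future items are unknown, worst-case envy must grow with the number of rounds~\cite{Benade,Halpern}.

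Our proofs use several existing ideas. Letting all agents choose from one set of trades is a classical way to avoid envy~\cite{SV}. The use of curvature to make an agent strictly prefer her own choice underlies proper scoring rules~\cite{Savage}. Our rounding procedure adapts the self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS}. Section~\ref{sec:long} uses differencing~\cite{KK}, rounding by binary digits~\cite{LSV}, and recursive splitting~\cite{DS}. It also distinguishes agents with proportional valuations from agents who can be given a strict advantage over one another, as Benad\`e et al.~\cite{Benade} do in a stochastic model.

\subsection{Our Contributions}
All of our results allow values of either sign, and come with algorithms that run in expected polynomial time.

In Section~\ref{sec:short}, we show that for $m$ items with values in $[-1,1]$, some allocation has envy $O(\log^3(nm))$ on every interval of rounds (Theorem~\ref{thm:short}). The main ingredient is a convex menu of small changes to the uniform lottery.

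In Section~\ref{sec:long}, we remove the dependence on $m$. Every instance with values in $[-1,1]$ admits an allocation whose envy is $O(\log^3n)$ after every round (Corollary~\ref{cor:main}). This improves the $O(n)$ bound of~\cite{MS} to a polylogarithmic one.

In Section~\ref{sec:tefk}, we drop the bound on the values. Every instance admits an allocation that is temporally envy-free up to $k=O(\log^3(ns))$ items, where $s$ is the largest number of binary orders of magnitude among one agent's nonzero values (Theorem~\ref{thm:tefk}). In particular, $k=O(\log^3(nm))$ always suffices. Regardless of $m$, we get $k=O(\log^3(nr))$ for $r$ item types, and $k=O(\log^3(nb))$ for $b$-bit integer values.

We do not determine whether a constant suffices in either of the last two results.

\section{Preliminaries}
Write $[t]=\{1,\dots,t\}$. Logarithms are to base $2$, and all implied constants are absolute. There is a set $N=[n]$ of $n\ge2$ agents and a set $O=[m]$ of items, and item $t$ arrives in round $t$. Our guarantees extend to several items per round by ordering each round arbitrarily~\cite[Lemma~3.1]{Elkind}. Agent $i$ has an additive valuation $v_i$, which we identify with a vector in $\R^O$. Values are rational whenever we discuss running time. For $I\subseteq O$, let $\one_I$ be its indicator vector, and let $\ip{x}{y}_I=\sum_{g\in I}x(g)y(g)$. An \emph{interval} is a set of consecutive items.

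An allocation is an ordered partition $(A_1,\dots,A_n)$ of $O$. We put $A_i^t=A_i\cap[t]$ and
\[
\envy_{ij}(I)=v_i(A_j\cap I)-v_i(A_i\cap I).
\]
The \emph{temporal envy} of the allocation is $\max_{i,j,t}\envy_{ij}([t])$.

\begin{definition}[Temporal EF$k$]
An allocation is \emph{TEF$k$} if, for all $i,j\in N$ and $t\in[m]$, there is a set $X\subseteq A_i^t\cup A_j^t$ of at most $k$ items such that $v_i(A_i^t\setminus X)\ge v_i(A_j^t\setminus X)$.
\end{definition}

For goods, only deletions from $A_j^t$ help, and for chores, only deletions from $A_i^t$ do. Thus $k=1$ gives the notions of~\cite{Elkind}. We also need an auxiliary property.

\begin{definition}
An allocation is \emph{$\eta$-spread} on a family $\X$ of sets of items if, for all $X\in\X$ and $j\in N$,
\[
\frac{|X|}{4n}-\eta\le|A_j\cap X|\le\frac{2|X|}{n}+\eta.
\]
\end{definition}

Apart from standard linear and convex programming, we rely on two classical results.

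\begin{lemma}[Freedman~\cite{Freedman}]\label{lem:freedman}
Let $X_1,\dots,X_m$ be martingale differences with $|X_t|\le b$, whose conditional variances always sum to at most $\sigma^2$. Then $\Pr[\,|\sum_tX_t|\ge x\,]\le2\exp(-x^2/(2\sigma^2+2bx))$ for all $x>0$.
\end{lemma}

\begin{lemma}[B\'ar\'any and Grinberg~\cite{BG}]\label{lem:bg}
Any finite sequence of vectors in $[-1,1]^d$ can be given signs so that every signed prefix sum lies in $[-2d,2d]^d$.
\end{lemma}

The linear-algebraic proof of Lemma~\ref{lem:bg} finds the signs in polynomial time.

\section{On the Existence of Allocations with Polylogarithmic Envy}\label{sec:short}
We begin with a bound that depends on the number of items. The offsets $\delta_j$ and the family $\X$ below are needed only in later sections.

\begin{theorem}\label{thm:short}
Suppose that all values lie in $[-1,1]$. Let $\delta_1,\dots,\delta_n\in\R^O$ satisfy $\|\delta_j\|_\infty\le1/(16n)$, let $\X$ be a family of subsets of $O$, and let $M=\max\{n,m,|\X|\}$. In expected polynomial time, one can compute an allocation that is $O(\log M)$-spread on $\X$ and satisfies
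\[
\envy_{ij}(I)\le\ip{v_i}{\delta_j-\delta_i}_I+O(\log^3M)
\]
for all $i,j\in N$ and all intervals $I$.
\end{theorem}

Intuitively, each item is allocated by a nearly uniform lottery, and each agent chooses from a common menu how to bias her own probabilities. Her choice also determines a family of test vectors, along which we keep the random error in her bundle small. If agent $i$ likes $j$'s choice almost as much as her own, then $v_i$ is well approximated by $j$'s test vectors, so $i$ sees little error in $j$'s bundle. Otherwise, $i$'s preference for her own choice pays for the error.

Throughout this section, $L=\lceil\log M\rceil+1$. By appending items with zero values and offsets, we may assume that $m$ is a power of two. Then $n,m,|\X|\le2^{L-1}$.

\subsection{A Common Menu}
Repeatedly halving $O$ gives a binary tree of \emph{dyadic} intervals. A dyadic interval $J$ has height $\ell(J)=\log|J|\in\{0,\dots,L-1\}$. We write $J'\prec J$ if $J'$ is a child of $J$. Define
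\[
\varphi(x)=\begin{cases}0,&x\le0,\\ x^2/2,&0\le x\le1,\\ x-1/2,&x\ge1,\end{cases}
\qquad\qquad \psi_J(x)=\varphi(|x|-\ell(J)).
\]
Each of these functions $F$ is convex and has a $1$-Lipschitz derivative. It therefore satisfies the standard inequality
\begin{equation}\label{eq:smooth}
F(x)-F(x^*)\ge F'(x^*)(x-x^*)+\tfrac12\bigl(F'(x)-F'(x^*)\bigr)^2.
\end{equation}

\begin{definition}
A \emph{plan} consists of a vector $\beta\in[-L,L]^O$ and a real number $y_J$ for each dyadic interval $J$, such that $y_O=0$ and, for every $J$,
\begin{equation}\label{eq:plan}
\frac1{nL^3}\sum_{g\in J}\psi_J(\beta(g))+\sum_{J'\prec J}\varphi(y_{J'})\le2+y_J.
\end{equation}
Its \emph{value} under a valuation $v$ is $\ip{v}{\beta}/n$.
\end{definition}

In other words, $J$ has a budget of $2$ and receives a transfer $y_J$ from its parent. It pays for the biases that exceed its height and for the transfers to its children. Since $-2\le y_{J'}\le y_J+5/2$ for $J'\prec J$, the plans form a compact convex set. Any choice of the variables in $[-1/2,1/2]$ satisfies all inequalities strictly.

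Given a plan, let $\alpha_J=\varphi'(y_J)\in[0,1]$. Let $\omega_J\in[-1,1]^O$ equal $\psi_J'(\beta(g))$ at $g\in J$ and zero elsewhere. The \emph{test vectors} of the plan are defined from the leaves upward by
\begin{equation}\label{eq:test}
f_J=\omega_J+\sum_{J'\prec J}\alpha_{J'}f_{J'}.
\end{equation}
Thus $f_J$ is supported on $J$, and $\|f_J\|_\infty\le L$. The next lemma uses a single quantity $S$ to describe both an agent's loss from another plan and how well its test vectors approximate her valuation.

\begin{lemma}\label{lem:menu}
Let $v\in[-1,1]^O$, and let $(\beta^*,y^*)$ be a plan of maximum value under $v$. Let $(\beta,y)$ be any plan, with test vectors $f_J$, and let $I$ be an interval. Then there is $S\ge0$ such that:
\begin{enumerate}
\item[(i)] $\ip{v}{\beta-\beta^*}_I/n\le48L^4-S$;
\item[(ii)] the vector that equals $v$ on $I$ and zero elsewhere can be written as $u+\sum_Jc_Jf_J$, where
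\[
\|u\|_\infty\le7L\qquad\text{and}\qquad\|u\|_2^2/n+L^4\|c\|_2^2\le66L^5+18LS.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Stars indicate quantities associated with the optimal plan. Call the maximal dyadic subintervals of $I$ its \emph{pieces}. There are at most $2L$ pieces, and they have at most $2L$ strict ancestors in total.

\emph{Budgets.} For any plan, put $Y_J=2+y_J\ge0$. From \eqref{eq:plan} and $\varphi(x)\ge x-1/2$, we get $\sum_{J'\prec J}Y_{J'}\le Y_J+5$. Summing over the strict ancestors of the pieces gives
\begin{equation}\label{eq:budget}
\sum_{\text{pieces }H}Y_H\le2+10L\le12L.
\end{equation}
Also, \eqref{eq:plan} implies that, for every $J$,
\begin{equation}\label{eq:count}
\bigl|\{g\in J:|\beta(g)|\ge\ell(J)+1\}\bigr|\le2nL^3Y_J.
\end{equation}

\emph{Multipliers.} Multiply each constraint \eqref{eq:plan} by $L^3$. By strict feasibility, the optimal plan has Karush--Kuhn--Tucker multipliers $\lambda_J\ge0$, and
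\begin{equation}\label{eq:kkt}
v(g)=\sum_{J\ni g}\lambda_J\omega^*_J(g)+\nu(g),\qquad\qquad
\lambda_{J'}=\lambda_J\alpha^*_{J'}\quad(J'\prec J).
\end{equation}
Here $\nu(g)=0$ unless $|\beta^*(g)|=L$. Every nonzero term in the expression for $v(g)$ has the sign of $\beta^*(g)$, so any sum of some of these terms has absolute value at most $1$. If $\lambda_J>0$, then the constraint for $J$ is tight and $y_J^*\ge0$.

We claim that $\lambda_J\le3$ for all $J$. Otherwise, take a lowest $J$ with $\lambda_J>3$. The left side of its constraint is at least $2$. On the other hand, $|\omega_J^*(g)|<1/3$, and hence $\psi_J(\beta^*(g))<1/18$, for all $g\in J$. This is a contradiction if $J$ is a leaf. If it is not, both children satisfy $\lambda_{J'}<\lambda_J$, and so $y^*_{J'}<1$. By \eqref{eq:count} applied to the children, at most $12nL^3$ items of $J$ have $\psi_J(\beta^*(g))>0$. The left side is then at most $12/18+1<2$, again a contradiction.

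\emph{Proof of (i).} Define
\[
S=\frac12\sum_{J\subseteq I}\lambda_J\Bigl(\frac1n\|\omega_J-\omega_J^*\|_2^2+L^3\sum_{J'\prec J}(\alpha_{J'}-\alpha^*_{J'})^2\Bigr).
\]
Let $V=\sum_{J\subseteq I}\lambda_J\omega^*_J$, and let $e$ equal $v-V$ on $I$ and zero elsewhere. For each $J\subseteq I$ with $\lambda_J>0$, subtract the tight constraint for $(\beta^*,y^*)$ from the constraint for $(\beta,y)$, apply \eqref{eq:smooth} to each term, and multiply by $L^3\lambda_J$. Summing gives
\[
\frac{\ip{V}{\beta-\beta^*}}n+S+L^3\sum_{J\subseteq I}\sum_{J'\prec J}\lambda_J\alpha^*_{J'}(y_{J'}-y^*_{J'})
\le L^3\sum_{J\subseteq I}\lambda_J(y_J-y_J^*).
\]
By \eqref{eq:kkt}, the transfer terms cancel except at the pieces. Therefore
\begin{equation}\label{eq:drift}
\frac{\ip{V}{\beta-\beta^*}}n+S\le L^3\sum_{\text{pieces }H}\lambda_H(y_H-y_H^*)\le3L^3\sum_{\text{pieces }H}Y_H\le36L^4.
\end{equation}
Now let $g$ belong to a piece $H$. By \eqref{eq:kkt}, $|e(g)|\le1$. If $e(g)\ne0$, then $e(g)$ has the sign of $\beta^*(g)$, and $|\beta^*(g)|\ge\ell(H)+1$. Consequently,
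\[
e(g)(\beta(g)-\beta^*(g))\le\max\{0,|\beta(g)|-\ell(H)-1\}\le\psi_H(\beta(g)).
\]
By \eqref{eq:plan} and \eqref{eq:budget}, $\ip{e}{\beta-\beta^*}/n\le12L^4$. Adding this to \eqref{eq:drift} proves (i). We also obtain $\|e\|_2^2\le24nL^4$ from \eqref{eq:budget} and \eqref{eq:count} for the optimal plan.

\emph{Proof of (ii).} Equations \eqref{eq:test} and \eqref{eq:kkt} give $V=\sum_{\text{pieces }H}\lambda_Hf_H^*$ and
\[
\lambda_J(f_J^*-f_J)=\lambda_J(\omega_J^*-\omega_J)+\sum_{J'\prec J}\Bigl(\lambda_{J'}(f^*_{J'}-f_{J'})+\lambda_J(\alpha^*_{J'}-\alpha_{J'})f_{J'}\Bigr).
\]
Expanding this identity below each piece yields $V+e=u+\sum_Jc_Jf_J$. Here
\[
u=e+\sum_{J\subseteq I}\lambda_J(\omega_J^*-\omega_J),
\]
the coefficient of a piece $H$ is $c_H=\lambda_H$, the coefficient of $J'\prec J\subseteq I$ is $c_{J'}=\lambda_J(\alpha^*_{J'}-\alpha_{J'})$, and all other coefficients are zero. Each item lies in at most $L$ dyadic intervals, and $\lambda_J\le3$. Hence $\|u\|_\infty\le1+6L$, and Cauchy--Schwarz gives
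\[
\|u\|_2^2\le2\|e\|_2^2+6L\sum_{J\subseteq I}\lambda_J\|\omega_J^*-\omega_J\|_2^2\le48nL^4+12nLS.
\]
Finally, $\|c\|_2^2\le18L+6S/L^3$. These bounds imply (ii).
\end{proof}

\subsection{Rounding with Feedback}
For each agent $j$, fix a rational plan whose value under $v_j$ is within $1$ of the maximum. The ellipsoid method finds such a plan in polynomial time. Denote its bias vector by $\beta_j$ and its test vectors by $f_{j,J}$. Let $a_j(t)=(f_{j,J}(t))_J$ be the vector of their entries at item $t$, so that $\|a_j(t)\|_2^2\le L^3$.

Algorithm~\ref{alg:round} records in $w_j$ the error of $j$'s bundle along her test vectors, and adjusts her probabilities to push this error toward zero. It uses the parameter $\gamma=\kappa/(nL^4)$, where $\kappa\in(0,1/2]$ is a constant chosen below.

\begin{algorithm}[h!]
\caption{Returns a random allocation from the agents' plans}\label{alg:round}
\begin{algorithmic}[1]
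\STATE Set $w_j(0)\leftarrow0$ for all $j\in N$
\FOR{$t=1,\dots,m$}
\STATE For each $j$, set $r_j(t)\leftarrow\gamma\ip{a_j(t)}{w_j(t-1)}$, and let $\hat r_j(t)$ be the nearest point to it in $[-\frac1{8n},\frac1{8n}]$
\STATE For each $j$, set $b_j(t)\leftarrow\delta_j(t)+\beta_j(t)/(16nL)-\hat r_j(t)$, and let $\bar b(t)$ be the average of these numbers
\STATE Give item $t$ to one agent, choosing $j$ with probability $p_j(t)=1/n+b_j(t)-\bar b(t)$
\STATE For each $j$, set $\xi_j(t)\leftarrow\one_{A_j}(t)-p_j(t)$ and $z_j(t)\leftarrow\xi_j(t)-r_j(t)$
\STATE For each $j$, set $w_j(t)\leftarrow w_j(t-1)+z_j(t)a_j(t)$
\ENDFOR
\STATE \textbf{return} $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

The probabilities sum to $1$, and they lie in $[1/(2n),3/(2n)]$ because $|b_j(t)|\le1/(4n)$. Thus, for each $j$, the $\xi_j(t)$ are martingale differences of absolute value at most $1$ and conditional variance at most $3/(2n)$.

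\begin{lemma}\label{lem:walk}
There is an absolute constant $C_0\ge1$, independent of $\kappa$, with the following property. Fix an agent $j$, a round $T$, and vectors $u$ and $c$. Put $Q=\|u\|_2^2/n+L^4\|c\|_2^2$. With probability at least $1-2^{-5L}$,
\[
\Bigl|\Bigl\langle u+\sum_Jc_Jf_{j,J},\,z_j\Bigr\rangle_{[T]}\Bigr|\le C_0\bigl(\sqrt{LQ/\kappa}+L\|u\|_\infty\bigr).
\]
\end{lemma}

\begin{proof}
We omit the subscript $j$. The inner product equals $\sum_{t\le T}u(t)z(t)+\ip{c}{w(T)}$. Starting from $c^T=c$, define backward in time the deterministic quantities
\[
h_t=u(t)+\ip{c^t}{a(t)},\qquad c^{t-1}=c^t-\gamma h_ta(t).
\]
The update rules give $u(t)z(t)+\ip{c^t}{w(t)}=h_t\xi(t)+\ip{c^{t-1}}{w(t-1)}$. Hence the inner product is $\sum_{t\le T}h_t\xi(t)$.

Using $\gamma\|a(t)\|_2^2\le1/2$ and $2h_tu(t)\le h_t^2/2+2u(t)^2$, we get
\begin{align*}
\|c^{t-1}\|_2^2&=\|c^t\|_2^2-2\gamma h_t(h_t-u(t))+\gamma^2h_t^2\|a(t)\|_2^2\\
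&\le\|c^t\|_2^2-\gamma h_t^2+2\gamma u(t)^2.
\end{align*}
It follows that $\gamma\sum_th_t^2$ and every $\|c^t\|_2^2$ are at most $\|c\|_2^2+2\gamma\|u\|_2^2\le Q/L^4$. Thus $\sum_th_t^2/n\le Q/\kappa$ and $|h_t|\le\|u\|_\infty+\sqrt{Q/L}$. The claim follows from Lemma~\ref{lem:freedman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Run Algorithm~\ref{alg:round} with $\kappa=1/(64C_0^2)$. For each agent $i$, fix an optimal plan under $v_i$, with bias vector $\beta_i^*$. Put $D_{ij}(I)=\ip{v_i}{\beta_j-\beta_i^*}_I/n$. Lemma~\ref{lem:menu}, applied to this plan and the plan of $j$, gives $S_{ij}(I)\ge0$ with
\begin{equation}\label{eq:DS}
D_{ij}(I)+S_{ij}(I)\le48L^4.
\end{equation}
We require three kinds of events, each of which fails with probability at most $2^{-5L}$.

First, for each $j$ and $t\ge2$, apply Lemma~\ref{lem:walk} with $T=t-1$, $u=0$, and $c=a_j(t)$. Since $Q\le L^7$, this gives $|r_j(t)|\le C_0\sqrt\kappa/n=1/(8n)$. As $r_j(1)=0$, we then have $\hat r_j=r_j$.

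Second, for each $i$, $j$, and $I$, apply Lemma~\ref{lem:walk} with $T=m$ to the representation in Lemma~\ref{lem:menu}(ii). Together with the AM--GM inequality, this gives
\begin{equation}\label{eq:noise}
|\ip{v_i}{z_j}_I|=O\Bigl(L^3+L\sqrt{S_{ij}(I)}\Bigr)\le\frac{S_{ij}(I)}{16L}+O(L^3).
\end{equation}

Third, for each $j$ and $X\in\X$, Lemma~\ref{lem:freedman} shows that $|A_j\cap X|$ differs from $\sum_{t\in X}p_j(t)$ by $O(\sqrt{L|X|/n}+L)\le|X|/(4n)+O(L)$. This gives the spread property.

There are at most $2^{4L}$ events, so they all hold with probability at least $1/2$. In that case,
\[
\one_{A_j}(t)=\frac1n-\bar b(t)+\delta_j(t)+\frac{\beta_j(t)}{16nL}+z_j(t),
\]
and therefore
\[
\envy_{ij}(I)-\ip{v_i}{\delta_j-\delta_i}_I
=\Bigl(\frac{D_{ij}(I)}{16L}+\ip{v_i}{z_j}_I\Bigr)-\Bigl(\frac{D_{ii}(I)}{16L}+\ip{v_i}{z_i}_I\Bigr).
\]
The first bracket is at most $O(L^3)$ by \eqref{eq:DS} and \eqref{eq:noise}. For the second, recall that $D_{ii}(O)\ge-1$. The set $O\setminus I$ consists of at most two intervals, so \eqref{eq:DS} gives $D_{ii}(I)\ge-1-96L^4$, and then $S_{ii}(I)\le145L^4$. By \eqref{eq:noise}, the second bracket is at least $-O(L^3)$. This proves the envy bound.

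The conclusions can be checked in polynomial time, so we repeat the algorithm until they hold.
\end{proof}

\section{Arbitrarily Many Rounds}\label{sec:long}
We now remove the dependence on $m$. For use in Section~\ref{sec:tefk}, we measure envy starting from any of a given set of \emph{checkpoints}.

\begin{theorem}\label{thm:long}
There is an absolute constant $C_1$ with the following property. Suppose that all values lie in $[-1,1]$. Let $P\subseteq\{0,\dots,m-1\}$ contain $0$, and let $\X$ be a family of subsets of $O$. Let $M\ge\max\{n,|P|,|\X|,|\bigcup\X|\}$ and $\eta=C_1\log^3M$. In expected polynomial time, one can compute an allocation that is $\eta$-spread on $\X$ and satisfies
\[
\envy_{ij}(\{t_0+1,\dots,t\})\le\eta
\]
for all $i,j\in N$, $t_0\in P$, and $t_0<t\le m$.
\end{theorem}

Taking $P=\{0\}$ and $\X=\varnothing$ gives our main result.

\begin{corollary}\label{cor:main}
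When all values lie in $[-1,1]$, an allocation with temporal envy $O(\log^3n)$ exists and can be computed in expected polynomial time.
\end{corollary}

The idea of the proof is as follows. Whenever two agents' valuations fail to be nearly proportional, a small fractional trade gives one of them an advantage over the other. After polynomially many trades, that advantage covers a polynomial rounding error. Until then, the two agents nearly agree, so their bundles must be balanced accurately in only one direction. We first develop a rounding procedure with these two levels of accuracy.

\subsection{Rounding with Two Levels of Accuracy}

\begin{lemma}\label{lem:two}
Let $d\ge n$. Suppose that each item $g$ has a label in $[n]$, a number $p_g\in[-1,1]$, a vector $q_g\in[-1,1]^d$, and a target $\theta_g\in[0,1]$. In polynomial time, one can find $x\in\{0,1\}^O$ such that, for every $t$ and every label $a$,
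\[
\Bigl|\sum_{g\le t\text{ with label }a}(x_g-\theta_g)p_g\Bigr|\le7
\qquad\text{and}\qquad
\Bigl\|\sum_{g\le t}(x_g-\theta_g)q_g\Bigr\|_\infty\le11d^2.
\]
\end{lemma}

\begin{proof}
We first show that any subsequence can be given signs so that the corresponding signed prefix sums are bounded by $6$ and $10d^2$. Let $R=\lceil\log d\rceil$. A \emph{packet of rank $r$} is a signed set of at most $2^r$ items with a common label, whose signed $p$-sum has absolute value at most $2^{-r}$. Packets of rank $R$ are \emph{complete}.

Each arriving item forms a packet of rank $0$. We then apply the following operations to packets of rank $r<R$ for as long as possible. A packet whose sum has absolute value at most $2^{-r-1}$ is promoted to rank $r+1$. Two packets of the same label and rank $r$, whose sums both have absolute value in $(2^{-r-1},2^{-r}]$, are oriented oppositely and merged into a packet of rank $r+1$. After this, there is at most one incomplete packet for each label and rank.

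Associate with each complete packet a vector in $[-1,1]^{n+d}$. Among the first $n$ coordinates, the one for its label contains $2^R$ times its $p$-sum, and the others are zero. The remaining coordinates contain $2^{-R}$ times its signed $q$-sum. Orient the complete packets by applying Lemma~\ref{lem:bg} in order of completion. Packets that are never completed keep their signs.

The items up to $t$ are partitioned into the packets present at time $t$, and each of these retains its signs up to a common flip. Thus the signed $p$-sum for a label is at most $4d\,2^{-R}+2\le6$ in absolute value. The signed $q$-sum has norm at most $4d\,2^R+n2^R\le10d^2$.

Now round each target down to a multiple of $2^{-b}$, where $b=\lceil\log m\rceil$. This causes an error of at most $1$ in each sum. For $r=b,\dots,1$, sign the items whose current targets are odd multiples of $2^{-r}$, and change these targets by $\pm2^{-r}$ accordingly. The final targets lie in $\{0,1\}$. Since $\sum_r2^{-r}<1$, the bounds follow.
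\end{proof}

\begin{lemma}\label{lem:clusters}
Suppose that the items are divided into intervals, called \emph{epochs}. In each epoch $E$, the agents are partitioned into \emph{clusters}, and each cluster $Z$ has an additive valuation $u_Z\in[-1,1]^E$. Suppose also that each item $g$ has vectors $q(g,1),\dots,q(g,n)\in[-1,1]^d$ that sum to zero, where $d\ge n$. In polynomial time, one can find an allocation, with $a(g)$ denoting the recipient of $g$, such that:
\begin{enumerate}
\item[(i)] $\|\sum_{g\in I}q(g,a(g))\|_\infty\le88nd^2$ for every interval $I$;
\item[(ii)] for every interval $I$ within an epoch, every cluster $Z$ of that epoch, and every $j\in Z$, the number
\[
e_j(I)=u_Z(A_j\cap I)-\frac1{|Z|}\sum_{a\in Z}u_Z(A_a\cap I)
\]
satisfies $|e_j(I)|\le14\lceil\log n\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each epoch, all agents initially form one group, which holds all of the items. In each of the first $\lceil\log n\rceil$ stages, we split every group with several clusters by dividing its clusters as evenly as possible. In each of the next $\lceil\log n\rceil$ stages, we split every group with several agents as evenly as possible. At the end, all groups are singletons.

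Each stage applies Lemma~\ref{lem:two} once, to the items of all groups being split in all epochs. Let $\bar q(g,G)$ be the average of $q(g,a)$ over $a\in G$. If $g$ is held by a group $G$ that splits into $G'$ and $G''$, give it the label $\min G$, and set
\[
\theta_g=|G'|/|G|,\qquad q_g=\tfrac12\bigl(\bar q(g,G')-\bar q(g,G'')\bigr).
\]
Set $p_g=u_Z(g)$ if $G$ is contained in a cluster $Z$, and $p_g=0$ otherwise. The item passes to $G'$ if $x_g=1$, and to $G''$ otherwise.

The average $\bar q$ over the group holding $g$ starts at zero, and it changes by $2(x_g-\theta_g)q_g$ in this stage. Its sum over an interval therefore changes by at most $44d^2$ in each coordinate. There are at most $2n$ stages, which proves (i).

Within an epoch, a label identifies a single group. So when a group inside $Z$ splits, the $u_Z$-value per member of the items held in $I$ changes by at most $14$. This proves (ii).
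\end{proof}

\subsection{Reduction to Polynomially Many Items}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use the parameters
\[
d=2n^2,\qquad D=88nd^2,\qquad\varepsilon=\frac1{8nD},\qquad W=\frac{128nD}{\varepsilon^2},\qquad\sigma=448n^2.
\]

\emph{Step 1: Epochs and trades.} We scan the items while maintaining a current epoch and a counter for each ordered pair of distinct agents. A pair is \emph{active} while its counter is below $W$. Just before each round $t_0+1$ with $t_0\in P$, we set all counters to zero and start a new, empty epoch.

Suppose that item $t$ arrives and the current epoch is $E$. We add $t$ to $E$ if, for every active pair $(i,j)$,
\begin{equation}\label{eq:proportional}
\min_{r\ge0}\ \max_{g\in E\cup\{t\}}|v_i(g)-rv_j(g)|\le\varepsilon^2.
\end{equation}
Otherwise, choose an active pair $(i,j)$ that violates this condition. By linear programming duality, the left side equals
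\[
\max\bigl\{\ip{v_i}{b}:b\text{ is supported on }E\cup\{t\},\ \|b\|_1\le1,\ \ip{v_j}{b}\le0\bigr\}.
\]
In terms of the positive and negative parts of $b$, this program has two constraints besides nonnegativity. It thus has an optimal solution $b$ with at most two nonzero entries. Record $b$ as a \emph{trade for $(i,j)$}, increase the counter of $(i,j)$ by one, and start a new epoch after $t$. The item $t$ belongs to no epoch.

There are at most $|P|(n^2W+1)$ epochs, and we ignore the empty ones. The set of active pairs is constant during each epoch. Define
\[
\delta'_a=\frac1{32n}\sum_{\text{trades }b:\ \ip{v_a}{b}>0}b\qquad(a\in N).
\]
The trades are supported on disjoint intervals, so $\|\delta_a'\|_\infty\le1/(32n)$. For any $i$ and $j$, each trade contributes at most $0$ to $\ip{v_i}{\delta_j'-\delta_i'}$. A trade for $(i,j)$ contributes at most $-\varepsilon^2/(32n)$.

\emph{Step 2: Clusters and reserves.} Fix an epoch $E$; in this step, all norms are taken over $E$. Let $\mu_i=\|v_i\|_\infty$. Join $i$ and $j$ by an edge if $(i,j)$ is active and $\mu_i>\varepsilon$. In that case, \eqref{eq:proportional} gives a positive multiple $rv_j\ne0$ within $\varepsilon^2$ of $v_i$, and so
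\[
\|v_i/\mu_i-v_j/\mu_j\|_\infty\le2\varepsilon^2/\mu_i\le2\varepsilon.
\]
The clusters of $E$ are the connected components of this graph. For a cluster $Z$ with at least two members, choose a member $a$ and put $U_Z=v_a/\mu_a$. Following paths in $Z$, we obtain
\begin{equation}\label{eq:cluster}
\|v_i-\mu_iU_Z\|_\infty\le2n\varepsilon\qquad(i\in Z).
\end{equation}
The \emph{reserve} of $Z$ consists of the $\sigma$ items of $E$ with largest $|U_Z|$, or all of $E$ if $|E|<\sigma$. Let $\vartheta$ be the $\sigma$-th largest of these absolute values, or $0$ if $|E|<\sigma$.

If $\vartheta>0$, let $\rho_Z(g)=\vartheta/(\sigma U_Z(g))$ on the reserve and $\rho_Z(g)=0$ elsewhere, and let $u_Z=U_Z/\vartheta$. If $\vartheta=0$, let $\rho_Z=u_Z=0$. In both cases, $\|\rho_Z\|_\infty\le1/\sigma$ and $\|\rho_Z\|_1\le1$. Moreover, every $g\in E$ outside the reserve satisfies
\begin{equation}\label{eq:reserve}
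|u_Z(g)|\le1\qquad\text{and}\qquad u_Z(g)\ip{U_Z}{\rho_Z}=U_Z(g).
\end{equation}
A singleton cluster has an empty reserve and $\rho_Z=u_Z=0$.

Let $K$ consist of all reserves, the supports of all trades, the items in no epoch, and $\bigcup\X$. Then $|K|\le M^{O(1)}$. We call the items outside $K$ \emph{free}.

\emph{Step 3: Allocating the free items.} We pair the allocation of a free item with a fractional transfer of reserve items, which shares its value within the recipient's cluster. Let $g$ be free, let $j\in N$, and let $Z$ be the cluster of $j$ in the epoch of $g$. For each possible recipient $a$, define
\[
\Gamma_j(g,a)=\one[a=j]\,\one_{\{g\}}-\Bigl(\one[a=j]-\frac{\one[a\in Z]}{|Z|}\Bigr)u_Z(g)\rho_Z,
\]
and put $\Delta_{ij}(g,a)=\ip{v_i}{\Gamma_j(g,a)-\Gamma_i(g,a)}$. We have $\sum_a\Gamma_j(g,a)=\one_{\{g\}}$ and $\|\Gamma_j(g,a)\|_1\le2$. Hence $\sum_a\Delta_{ij}(g,a)=0$ and $|\Delta_{ij}(g,a)|\le4$.

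If $(i,j)$ is active at $g$, then in fact $|\Delta_{ij}(g,a)|\le8n\varepsilon$. This is immediate when $\mu_i\le\varepsilon$. Otherwise, $i$ and $j$ lie in the same cluster $Z$. By \eqref{eq:reserve}, both $\Gamma_i(g,a)$ and $\Gamma_j(g,a)$ then have inner product $\one[a\in Z]\,U_Z(g)/|Z|$ with $U_Z$, and the bound follows from \eqref{eq:cluster}.

Give $q(g,a)$ two coordinates for each ordered pair $(i,j)$, both zero if $i=j$. For $i\ne j$, they are $(\Delta_{ij}(g,a)/(8n\varepsilon),\,0)$ if the pair is active at $g$, and $(0,\,\Delta_{ij}(g,a)/4)$ otherwise. Allocate the free items by Lemma~\ref{lem:clusters}. Since $8n\varepsilon D=1$, every interval $I$ satisfies
\begin{equation}\label{eq:free}
\sum_{g\in I\setminus K}\Delta_{ij}(g,a(g))\le1+4D\chi_{ij}(I).
\end{equation}
Here $\chi_{ij}(I)=1$ if $(i,j)$ is inactive at some free item of $I$, and $\chi_{ij}(I)=0$ otherwise.

\emph{Step 4: Allocating $K$.} Let $Z(E,j)$ be the cluster of $j$ in epoch $E$. The total transfer to $j$ is
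\[
\delta_j''=-\sum_Ee_j(E\setminus K)\,\rho_{Z(E,j)}.
\]
By Lemma~\ref{lem:clusters}(ii), $\|\delta''_j\|_\infty\le14n/\sigma=1/(32n)$. The offsets $\delta_j=\delta_j'+\delta_j''$ are supported on $K$, so we may allocate $K$ by Theorem~\ref{thm:short} with these offsets and the family $\X$. This gives the spread property.

Fix $i\ne j$ and $I=\{t_0+1,\dots,t\}$ with $t_0\in P$. No epoch or trade straddles the left end of $I$. For each agent $a$, compare the vector $\sum_{g\in I\setminus K}\Gamma_a(g,a(g))$ with the restriction of $\one_{A_a\setminus K}+\delta''_a$ to $I$. They agree outside the epoch that straddles the right end of $I$, if there is one. By Lemma~\ref{lem:clusters}(ii), their difference has $\ell_1$-norm at most $28\lceil\log n\rceil$. Theorem~\ref{thm:short} therefore gives
\[
\envy_{ij}(I)\le\ip{v_i}{\delta_j'-\delta_i'}_I+\sum_{g\in I\setminus K}\Delta_{ij}(g,a(g))+O(\log^3M).
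\]
At most one trade lies partly in $I$, and it contributes at most $1$ to the first term. If $\chi_{ij}(I)=1$, then at least $W$ trades for $(i,j)$ lie entirely in $I$, because the counters were reset at $t_0$. The first term is thus at most
\[
1-\frac{W\varepsilon^2}{32n}\chi_{ij}(I)=1-4D\chi_{ij}(I).
\]
Combining this with \eqref{eq:free} completes the proof.
\end{proof}

\section{Temporal Envy-Freeness up to $k$ Items}\label{sec:tefk}
A bound on temporal envy does not by itself give TEF$k$, since the items available for deletion may be worth very little. We address this by rescaling each valuation over time, and by spreading the largest items seen so far among the agents.

An item $g$ has \emph{scale} $c\in\mathbb Z$ for agent $i$ if $2^{c-1}<|v_i(g)|\le2^c$. Items of value zero have no scale.

\begin{theorem}\label{thm:tefk}
Suppose that the items have at most $s$ different scales for each agent, where $s\ge1$. Then a \emph{TEF}$k$ allocation with $k=O(\log^3(ns))$ exists and can be computed in expected polynomial time. In particular, $k=O(\log^3(nm))$ suffices for every instance.
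\end{theorem}

\begin{proof}
Choose a positive integer $\Lambda=O(\log^3(ns))$ large enough that $M=3n^2s\Lambda$ and $\eta=C_1\log^3M$ satisfy $\eta\le\Lambda/64$.

For each agent $i$, let $X_{i,c}$ consist of the first $n\Lambda$ items of scale $c$, or all of them if there are fewer. Call these items \emph{early} for $i$, and call her other items of nonzero value \emph{late}. Order her items of nonzero value in $[t]$ by decreasing scale, breaking ties in favor of earlier arrival. Let $T_{i,t}$ consist of the first $n\Lambda$ of them, or all of them if there are fewer. Split it into $T_{i,t}^+$ and $T_{i,t}^-$ according to the sign of $v_i$.

Every item of $T_{i,t}$ is early, and this set changes only when an early item arrives. So the family $\X$ of all nonempty sets $X_{i,c}$ and $T_{i,t}^\pm$ has at most $M$ members, and $|\bigcup\X|\le M$.

Let $\tau_i(t)=2^c$, where $c$ is the highest scale of a late item for $i$ in $[t]$, and let $\tau_i(t)=0$ if there is no such item. Put $\tilde v_i(g)=v_i(g)/\tau_i(g)$ if $g$ is late for $i$, and $\tilde v_i(g)=0$ otherwise. Let $P$ contain $0$ and every $t-1$ such that some $\tau_i$ increases at $t$. Then $|P|\le ns+1\le M$. Apply Theorem~\ref{thm:long} to the valuations $\tilde v_i$, with these $P$ and $\X$. We show that the resulting allocation is TEF$k$ for $k=60\Lambda$.

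Fix $i\ne j$ and $t$. Call an item \emph{adverse} if it lies in $A_j^t$ and has positive value for $i$, or lies in $A_i^t$ and has negative value for $i$. Call it \emph{favorable} if the same holds with the two bundles exchanged. By the spread property, each bundle contains at most $3\Lambda$ items from any set in $\X$. Hence $T_{i,t}$ and each $X_{i,c}$ contain at most $6\Lambda$ adverse items. If $|T_{i,t}|<n\Lambda$, then $T_{i,t}$ contains all adverse items, and deleting them removes the envy.

Otherwise, let $c$ be the lowest scale in $T_{i,t}$. Delete the adverse items in $T_{i,t}$ and in $X_{i,c-8},\dots,X_{i,c}$. There are at most $60\Lambda$ of them, and they are all early. Every item of $[t]$ with scale above $c$ lies in $T_{i,t}$, so we can bound the remaining envy in three parts.
\begin{description}
\item[Late items.] We have $\tau_i(t)\le2^c$. Each maximal interval on which $\tau_i$ is constant starts immediately after a checkpoint, and the positive values of $\tau_i$ on these intervals are distinct powers of two. The late items thus contribute at most $2\eta\,2^c\le\Lambda2^c/32$.
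\item[Adverse early items.] Those that remain have scale at most $c-9$. They contribute at most $6\Lambda2^{c-8}\le\Lambda2^c/32$.
\item[Favorable early items.] The spread property gives
\[
|A_i\cap T_{i,t}^+|+|A_j\cap T_{i,t}^-|\ge\Lambda/4-2\eta\ge\Lambda/8.
\]
Each of these items has absolute value greater than $2^{c-1}$. So the favorable early items contribute at most $-\Lambda2^c/16$.
\end{description}
The three bounds sum to zero, as required.
\end{proof}

\section{Conclusion}
We showed that a known sequence of goods, chores, or mixed manna with values in $[-1,1]$ can be allocated with temporal envy $O(\log^3n)$. For arbitrary values, we obtained TEF$k$ allocations with $k=O(\log^3(ns))$.

Two questions remain open. The first is whether a constant bound is possible. The known counterexamples rule out TEF1, but we know of no lower bound that grows without limit in $n$. The second is whether the dependence on $s$ can be removed while keeping $k$ polylogarithmic in $n$. By Theorem~\ref{thm:tefk}, a family of counterexamples would need more than quasipolynomially many scales in terms of $n$.

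\begin{thebibliography}{99}
\small
\bibitem{ALS} R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.
\bibitem{BD} I.~B\'ar\'any and B.~Doerr. Balanced partitions of vector sequences. \emph{Linear Algebra and its Applications}, 414, 2006.
\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41, 1981.
\bibitem{Benade} G.~Benad\`e, A.~M. Kazachkov, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Fair and efficient online allocations. \emph{Operations Research}, 72, 2024.
\bibitem{Chen} T.~Chen. Temporal fair division: Simultaneous guarantees for goods and chores. arXiv:2611.23782, 2026.
\bibitem{CLT} K.-W. Choi, M.~Li, and N.~Teh. Temporal fair division of indivisible mixed manna: Tractable settings. arXiv:2608.20033, 2026.
\bibitem{CES} B.~Cookson, S.~Ebadian, and N.~Shah. Temporal fair division. In \emph{AAAI}, 2025.
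\bibitem{DS} B.~Doerr and A.~Srivastav. Multicolour discrepancies. \emph{Combinatorics, Probability and Computing}, 12, 2003.
\bibitem{Elkind} E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh. Temporal fair division of indivisible items. In \emph{AAMAS}, 2025. Numbering follows the arXiv version of October 2024.
\bibitem{Freedman} D.~A. Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 3, 1975.
\bibitem{GRT} P.~W. Goldberg, I.~Robinson, and N.~Teh. Minimizing cumulative envy in allocating a sequence of items. arXiv:2610.09843, 2026.
\bibitem{Halpern} D.~Halpern, A.~Psomas, P.~Verma, and D.~Xie. Online envy minimization and multicolor discrepancy: Equivalences and separations. arXiv:2502.14624, 2025.
\bibitem{He} J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Achieving a fairer future by changing the past. In \emph{IJCAI}, 2019.
\bibitem{KK} N.~Karmarkar and R.~M. Karp. The differencing method of set partitioning. Technical report, University of California, Berkeley, 1982.
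\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics}, 7, 1986.
\bibitem{MM} P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. arXiv:2504.18489, 2025.
\bibitem{MS} P.~Manurangsi and W.~Suksompong. Two fish with one net: Temporal fair division and reconfiguration. arXiv:2611.36179, 2026.
\bibitem{Savage} L.~J. Savage. Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association}, 66, 1971.
\bibitem{SV} D.~Schmeidler and K.~Vind. Fair net trades. \emph{Econometrica}, 40, 1972.
\bibitem{Teh} N.~Teh. Closing gaps in temporal fair division for chores. arXiv:2611.25892, 2026.
\end{thebibliography}

\end{document}
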